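\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\PP{{\mathbf P}}
\def\CC{{\mathbf C}}
\def\HH{{\mathbf H}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Nodes on complete intersections]{The number of nodes on a projective complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

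\begin{abstract}
We extend Varchenko's bound for the number of nodes on a projective hypersurface to complete intersections. The bound is a special case of an inequality for the spectra of arbitrary isolated hypersurface singularities on such varieties. It implies that the maximal number of nodes is $108$ for an intersection of two cubics in $\PP^5$ and $48$ for an intersection of three quadrics in $\PP^8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP=\PP^N$ be a complex complete intersection of dimension $n=N-r\geq 2$, cut out by forms $f_1,\ldots,f_r$ of degrees $2\leq d_1\leq\ldots\leq d_r$. A \emph{node} of $X$ is a point at which $X$ is analytically isomorphic to the hypersurface $z_0^2+\ldots+z_n^2=0$. We write $\nu_n(d_1,\ldots,d_r)$ for the largest number of singular points that $X$ can have when all of them are nodes. Finding these numbers is a classical problem, and the answer is known in few cases.

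For hypersurfaces, the main general tool is the \emph{spectrum}. This attaches to an isolated hypersurface singularity of dimension $n$, with Milnor number $\mu$, a collection of $\mu$ rational numbers in $(0,n+1)$, symmetric about $\frac{n+1}{2}$. The smallest one is the minimal exponent, and a node has the single spectral number $\frac{n+1}{2}$. Varchenko \cite{Var} deduced from the semicontinuity of the spectrum (see also \cite{Ste}) that
\begin{equation}\label{eq_Varchenko}
\nu_{N-1}(d)\leq\#\big\{a\in\{1,\ldots,d-1\}^N\mid \tfrac{(N-2)d}{2}+1<a_1+\ldots+a_N\leq\tfrac{Nd}{2}\big\}.
\end{equation}
Equality holds for cubics of every dimension \cite{Kal,Gor} and for quartic threefolds, where the Burkhardt quartic has $45$ nodes. For quintic threefolds the bound is $135$, and van Straten \cite{vS} found an example with $130$ nodes.

Less is known when $r\geq 2$. For surfaces there is Miyaoka's inequality \cite{Miy}, and for Fano threefolds there is Namikawa's bound \cite{Nam}. Ebeling and Steenbrink \cite{ES} defined a semicontinuous spectrum for isolated complete intersection singularities, which also counts the vanishing cohomology of an auxiliary singularity of one dimension more. For a nodal threefold, the vanishing cycles span a space of dimension at most $h^{2,1}(X')$, where $X'$ is a smooth complete intersection of the same type. The relations between them correspond to divisor classes, which one can restrict to a general hyperplane section $S$. This gives the standard estimate
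\begin{equation}\label{eq_Hodge}
\nu_3(d_1,\ldots,d_r)\leq h^{2,1}(X')+h^{1,1}(S)-1.
\end{equation}
It is weaker than (\ref{eq_Varchenko}): for quartics and quintics it gives $49$ and $145$.

Our main result provides the analogue of (\ref{eq_Varchenko}) in higher codimension. We assume from now on that $X$ has only \emph{isolated hypersurface singularities}, that is, finitely many singular points, each of embedding dimension $n+1$. For an interval $I$, let $\sigma_X(I)$ be the number of spectral numbers in $I$, counted with multiplicity and summed over the singular points. With $X'$ as above, we put
$$b_q(k)=h^q\big(X',\Omega_{X'}^{n-q}(k)\big).$$
In the range below, this number depends only on $q$, $k$, $n$, and the degrees.

\begin{thm}\label{thm_main}
If $X$ has only isolated hypersurface singularities, then for all integers $q$ and $k$ with $1\leq q\leq n-1$ and $1\leq k<d_1$, we have
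$$\sigma_X\big(\big(q+\tfrac{k}{d_1},\,q+1\big]\big)\leq b_q(k).$$
\end{thm}

Choosing the interval so that it contains $\frac{n+1}{2}$ gives a bound for the number of nodes.

\begin{cor}\label{cor_nodes}
For every $q\geq 1$, the following hold:
\begin{enumerate}
\item[i)] If $n=2q+1$, then $\nu_n(d_1,\ldots,d_r)\leq b_q(1)$.
\item[ii)] If $n=2q$ and $d_1\geq 3$, then $\nu_n(d_1,\ldots,d_r)\leq b_q\big(\lfloor\frac{d_1-1}{2}\rfloor\big)$.
\end{enumerate}
\end{cor}

For a hypersurface of degree $d$, the number $b_q(k)$ is the dimension of the Jacobian ring of $X'$ in degree $(q+1)d+k-N-1$. Counting monomials for the Fermat equation shows that the corollary then becomes exactly (\ref{eq_Varchenko}). For threefolds of any codimension, it reads
\begin{equation}\label{eq_threefold}
\nu_3(d_1,\ldots,d_r)\leq\sum_{i=1}^rh^0\big(\omega_{X'}(d_i+1)\big)-(N+1)\,h^0\big(\omega_{X'}(2)\big)+h^0\big(\omega_{X'}(1)\big).
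\end{equation}
The table below gives the values for the Calabi-Yau families with $r\geq 2$. We refer to \cite{Mey} for the examples in the last row.
$$\begin{array}{l|cccc}
\text{degrees} & (2,4) & (3,3) & (2,2,3) & (2,2,2,2)\\ \hline
\text{the bound (\ref{eq_Hodge})} & 140 & 123 & 130 & 128\\
\text{the bound (\ref{eq_threefold})} & 126 & 108 & 111 & 104\\
\text{known examples} & 122 & 108 & & 96
\end{array}$$

The bound is attained in the following two cases. To our knowledge, neither maximum was known before.

\begin{cor}\label{cor_exact}
We have $\nu_3(3,3)=108$ and $\nu_5(2,2,2)=48$.
\end{cor}

We do not know whether the bounds in the other three columns of the table are sharp. We also point out two limitations of Theorem~\ref{thm_main}. It says nothing about nodes when $n$ is even and $d_1=2$. Moreover, its interval has length less than $1$, whereas for $r=1$ Varchenko's theorem allows the open interval of length $1$ with the same left endpoint.

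Instead of semicontinuity, the proof uses the conditions that the singular points impose on certain linear systems. Let $\cN=\bigoplus_i\cO_X(d_i)$ and let $\cT^1$ be the cokernel of the Jacobian map $T_{\PP}\vert_X\to\cN$. Its stalk at a singular point $x$ is isomorphic to the Tjurina algebra $T_x$, and we put $\tau(X)=\sum_x\dim T_x$. For $p\geq 1$, the Jacobian map defines a Koszul complex
$$\cC_p\colon\quad \omega_X\otimes\wedge^pT_{\PP}\to\omega_X\otimes\wedge^{p-1}T_{\PP}\otimes\cN\to\ldots\to\omega_X\otimes\Sym^p\cN,$$
placed in degrees $-p,\ldots,0$. Since each stalk of $\cT^1$ is cyclic, we have
$$\cH^0(\cC_p)=\omega_X\otimes\Sym^p\cT^1\simeq\bigoplus_xT_x.$$
We define the \emph{defect} $c_p(k)$ to be the dimension of the cokernel of the induced map
$$\HH^0\big(X,\cC_p(k)\big)\to\bigoplus_xT_x.$$
The first ingredient is a consequence of duality.

\begin{thm}\label{thm_duality}
For $1\leq q\leq n-1$ and $1\leq k<d_1$, we have
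$$\tau(X)\leq b_q(k)+c_q(k)+c_{n-q}(-k).$$
\end{thm}

The second ingredient bounds the two defects in terms of the $V$-filtration on the Tjurina algebras, whose definition is recalled in Section~\ref{sec_vanishing}.

\begin{thm}\label{thm_defect}
For $1\leq p\leq n-1$, the following hold:
\begin{enumerate}
\item[i)] If $k\geq 1$, then $c_p(k)\leq\sum_x\dim V^{>p+1}T_x$.
\item[ii)] If $1\leq k<d_1$, then $c_p(-k)\leq\sum_x\dim V^{p+1-k/d_1}T_x$.
\end{enumerate}
\end{thm}

Both ingredients have precedents for hypersurfaces. The duality between defects and the Hilbert function of the Jacobian ring is in \cite{Dim}, its relation to the spectrum is studied in \cite{DS}, and Hodge ideals are used in \cite{MP1} to show that singular points impose independent conditions. We obtain assertion i) by applying Saito's vanishing theorem to the intersection cohomology module of $X$. For assertion ii), where the twist is negative, we pass to the hypersurface $\sum_if_iy_i=0$ in a projective bundle and apply the vanishing theorem to a fractional power of its equation. This passage is the Cayley trick. It was used for nodal complete intersections in \cite{Klo} and for minimal exponents of complete intersections in \cite{CDMO,CDM}.

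\section{A bound for the Tjurina number in terms of defects}

This section contains the proof of Theorem~\ref{thm_duality}. For $1\leq p\leq n-1$, we consider the complex of vector bundles on $X$
$$\cE_p\colon\quad(\Sym^p\cN)^{\vee}\to\ldots\to\Omega_{\PP}^{p-1}\otimes\cN^{\vee}\to\Omega_{\PP}^p\vert_X,$$
placed in degrees $-p,\ldots,0$, with differentials given by exterior products with the $df_i$. We have $\cC_p\simeq{\mathcal Hom}(\cE_p,\omega_X)[p]$. Since $X$ is Gorenstein, Serre duality gives
\begin{equation}\label{eq_Serre}
\HH^i\big(X,\cC_p(k)\big)\simeq\HH^{n-p-i}\big(X,\cE_p(-k)\big)^{\vee}\quad\text{for all}\quad i,k\in{\mathbf Z}.
\end{equation}
The next lemma shows that the cohomology of $\cE_p$ in low degrees does not see the singularities.

\begin{lem}\label{lem_Lefschetz}
If $k<d_1$ and $i<n-p$, then
$$\HH^i\big(X,\cE_p(k)\big)\simeq H^i\big(\PP,\Omega_{\PP}^p(k)\big).$$
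\end{lem}

\begin{proof}
By Bott's formula, a negative twist of $\Omega_{\PP}^a$ has cohomology only in degree $N$. Suppose that $e<d_1$ and tensor the Koszul resolution of $\cO_X$ by $\Omega_{\PP}^a(e)$. The terms in degrees $-r,\ldots,-1$ are sums of negative twists of $\Omega^a_{\PP}$, so they contribute to the hypercohomology only in degrees $\geq N-r=n$. Therefore
$$H^i\big(\PP,\Omega_{\PP}^a(e)\big)\simeq H^i\big(X,\Omega_{\PP}^a(e)\vert_X\big)\quad\text{for}\quad i<n,$$
and both sides vanish if $e<0$. The terms of $\cE_p(k)$ in degrees $-p,\ldots,-1$ are sums of sheaves $\Omega_{\PP}^a(e)\vert_X$ with $e\leq k-d_1<0$. They thus contribute only in degrees $\geq n-p$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_duality}]
Let $p=n-q$. The leftmost term of $\cC_p$ is
$$\omega_X\otimes\wedge^pT_{\PP}\simeq\Omega_{\PP}^{q+r}\otimes\det\cN.$$
With the corresponding identifications for the other terms, the differentials of $\cC_p$ are also given by exterior products with the $df_i$. The exterior product with $df_1\wedge\ldots\wedge df_r$ maps the rightmost term of $\cE_q$ to the leftmost term of $\cC_p$. It joins the two complexes into a single complex $\cK$ of Eagon-Northcott type, which fits into an exact sequence
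\begin{equation}\label{eq_splice}
0\to\cC_p\to\cK\to\cE_q[p+1]\to 0.
\end{equation}

On the smooth locus of $X$, the complex $\cE_q$ is a left resolution of $\Omega_X^q$ and $\cC_p[-p]$ is a right resolution of $\omega_X\otimes\wedge^pT_X$. The map joining them induces the usual isomorphism between these two bundles. Hence $\cK$ is exact outside a finite set. It is concentrated in degrees $\leq 0$ and, since $p\geq 1$, we have $\cH^0(\cK)=\cH^0(\cC_p)$. We deduce that
$$\HH^0\big(X,\cK(-k)\big)\simeq\bigoplus_xT_x\quad\text{and}\quad\HH^i\big(X,\cK(-k)\big)=0\quad\text{for}\quad i>0.$$

Let $e_i=\dim\HH^i\big(X,\cE_q(-k)\big)$. By Lemma~\ref{lem_Lefschetz}, we have $e_i=0$ for $i<p$. The same lemma, together with (\ref{eq_Serre}), gives
$$a_i:=\dim\HH^i\big(X,\cC_p(-k)\big)=h^{q-i}\big(\PP,\Omega_{\PP}^p(k)\big)\quad\text{for}\quad i\geq 1.$$
Twisting (\ref{eq_splice}) by $\cO_X(-k)$ and taking the long exact sequence, we obtain
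$$e_{p+1}=c_p(-k)+a_1\quad\text{and}\quad e_{p+i}=a_i\quad\text{for}\quad i\geq 2.$$
It follows that
\begin{equation}\label{eq_Euler}
e_p-c_p(-k)=(-1)^p\chi\big(\cE_q(-k)\big)-\sum_{i\geq 1}(-1)^ia_i.
\end{equation}

The right-hand side of (\ref{eq_Euler}) is the same for all complete intersections of the given dimension and degrees. We may thus compute it on $X'$, where the defect is $0$ and $\cE_q$ is a resolution of $\Omega^q_{X'}$. Its value is $h^p\big(\Omega_{X'}^q(-k)\big)=b_q(k)$. In particular, $b_q(k)$ does not depend on the choice of $X'$. Using (\ref{eq_Serre}) once more, we conclude that
$$\dim\HH^0\big(X,\cC_q(k)\big)=e_p=b_q(k)+c_p(-k).$$
The image of this vector space in $\bigoplus_xT_x$ has dimension $\tau(X)-c_q(k)$, which gives the inequality in the theorem.
\end{proof}

\begin{rmk}\label{rmk_formula}
For $p\geq 1$, the sheaf $\Omega_{\PP}^p(1)$ has no cohomology. Formula (\ref{eq_Euler}) for $X'$ therefore gives
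$$b_q(1)=(-1)^{n-q}\chi\big(\Omega_{X'}^q(-1)\big).$$
This can be evaluated using the equality
$$[\Omega^1_{X'}]=(N+1)[\cO(-1)]-[\cO]-\sum_{i=1}^r[\cO(-d_i)]$$
in the Grothendieck ring of $X'$, and the fact that $\chi\big(\cO_{X'}(-j)\big)=(-1)^nh^0\big(\omega_{X'}(j)\big)$ for $j\geq 1$. For $n=3$ and $q=1$, the result is the right-hand side of (\ref{eq_threefold}).
\end{rmk}

\section{Bounds for the defects via Saito's vanishing theorem}\label{sec_vanishing}

We now turn to Theorem~\ref{thm_defect}, starting with a review of the local invariants in its statement. Let $g\in R=\CC\{z_0,\ldots,z_n\}$ define an isolated singularity. Consider the graph module $B_g=\bigoplus_{i\geq 0}R\,\partial_t^i\delta$ with its Kashiwara-Malgrange filtration $V^{\bullet}$, indexed so that $\partial_tt-\alpha$ is nilpotent on $\gr_V^{\alpha}$. For $j\in{\mathbf Z}_{\geq 0}$ and $\alpha\in(0,1]$, the \emph{microlocal $V$-filtration} of \cite{Sai3} is given by
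$$\widetilde V^{j+\alpha}R=\Big\{v_j\in R\ \Big\vert\ \sum_{i=0}^jv_i\partial_t^i\delta\in V^{\alpha}B_g\ \text{for some}\ v_0,\ldots,v_{j-1}\in R\Big\}.$$
This is a decreasing, discrete, left-continuous filtration by ideals. We denote by $V^{\bullet}$ its images in the Milnor algebra $Q=R/(\partial_0g,\ldots,\partial_ng)$ and in the Tjurina algebra $T=Q/gQ$. For each singular point $x$ of $X$ we fix a local equation, and this defines $V^{\bullet}T_x$.

The filtration on $Q$ agrees with the one induced from the Brieskorn lattice (see \cite{JKSY}). It therefore has the following standard properties, for which we refer to \cite{SS} and \cite{Sai1}:
\begin{enumerate}
\item[(V1)] The dimension of $\gr_V^{\beta}Q$ is the multiplicity of $\beta$ in the spectrum of $g$.
\item[(V2)] We have $g\cdot V^{\beta}Q\subseteq V^{\beta+1}Q$.
\item[(V3)] The orthogonal complement of $V^{\beta}Q$ for the residue pairing is $V^{>n+1-\beta}Q$.
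\item[(V4)] Adding to $g$ a nondegenerate quadratic form in $2s$ new variables does not change $Q$ and $T$, and it turns $V^{\beta}$ into $V^{\beta+s}$.
\end{enumerate}

We use Saito's vanishing theorem \cite{Sai2} in the following form. Suppose that $(\cM,F)$ is a filtered direct summand of the filtered left $\mathcal{D}$-module underlying a mixed Hodge module on a smooth projective variety, and that $A$ is an ample line bundle. If the de Rham complex is placed in degrees $\leq 0$, then
$$\HH^i\big(\gr^F_{j}{\rm DR}(\cM)\otimes A\big)=0\quad\text{for all}\quad i>0\quad\text{and all}\quad j.$$
The following lemma converts such a vanishing into a bound for a defect.

\begin{lem}\label{lem_cone}
Let $\cA\to\cB$ be a morphism of bounded complexes of coherent sheaves on a projective variety, both concentrated in degrees $\leq 0$. If it is an isomorphism outside a finite set and $\HH^1(\cA)=0$, then the map
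$$\HH^0(\cB)\to H^0\big({\rm coker}(\cH^0(\cA)\to\cH^0(\cB))\big)$$
is surjective.
\end{lem}

\begin{proof}
The cohomology sheaves of the cone have finite support, and the one in degree $0$ is the cokernel in the statement. Hence the target of the map is $\HH^0$ of the cone, and we conclude by the long exact sequence.
\end{proof}

Near a singular point $x$, we will use analytic coordinates $z_0,\ldots,z_n,w_1,\ldots,w_{r-1}$ on $\PP$ in which the ideal of $X$ is $\big(g(z),w_1,\ldots,w_{r-1}\big)$.

\begin{proof}[Proof of Theorem~\ref{thm_defect}i)]
The local cohomology sheaf $\cM=\cH^r_X(\cO_{\PP})$ underlies a mixed Hodge module. We index its Hodge filtration so that it starts with $F_0$. Let $O_j\cM$ be the subsheaf annihilated by the $(j+1)$-st power of the ideal of $X$. By \cite{MP4}, we have $F_j\cM\subseteq O_j\cM$, with equality away from the singular points of $X$, and
$$\gr^O_j\cM\simeq\Sym^j\cN\otimes\det\cN.$$
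We normalize this isomorphism so that the monomial with exponent $(b_1,\ldots,b_r)$ corresponds to the class of $\prod_i(-1)^{b_i}b_i!/f_i^{b_i+1}$. A vector field then acts on $\gr^O\cM$ as multiplication by its image in $\cN$. Consequently, the graded de Rham complex
$$\Omega_{\PP}^{N-p}\otimes\gr_0^O\cM\to\ldots\to\Omega_{\PP}^N\otimes\gr_p^O\cM$$
is isomorphic to $\cC_p$.

Let $\cL\subseteq\cM$ be the intersection cohomology submodule, with the induced Hodge filtration. It agrees with $\cM$ away from the singular points. We thus have a morphism
$$\gr^F_{p-N}{\rm DR}(\cL)\to\cC_p$$
that is an isomorphism outside a finite set. We twist it by $\cO(k)$ and apply Saito's theorem and Lemma~\ref{lem_cone}. This shows that $c_p(k)$ is at most the dimension of the image of $F_p\cL$ in $\bigoplus_xT_x$. It remains to see that at each $x$, this image lies in $V^{>p+1}T_x$.

In the coordinates above, the stalk of $\cH^0(\cC_p)$ is the quotient of $O_p\cM$ by $O_{p-1}\cM$ and by the first derivatives of sections of $O_{p-1}\cM$. We identify it with $T_x$ by means of the generator $1/(g^{p+1}w_1\cdots w_{r-1})$. The module $\cL$ is the filtered direct image of the intersection cohomology submodule $\cL_0\subseteq R[1/g]/R$, so that
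$$F_p\cL=\bigoplus_{\gamma}\partial_w^{\gamma}\Big(F_{p-|\gamma|}\cL_0\cdot\frac{1}{w_1\cdots w_{r-1}}\Big).$$
The summands with $\gamma\neq 0$ map to zero in $T_x$. The image of $F_p\cL$ is therefore the image of the ideal
$$\{u\in R\mid u/g^{p+1}\in F_p\cL_0\}.$$

This is the first weighted Hodge ideal of $g$ at level $p$. By \cite[Theorem~A]{Ola}, its elements are the sums $u=\sum_{i=0}^pi!\,g^{p-i}v_i$ for which
$$v=\sum_{i=0}^pv_i\partial_t^i\delta\in V^1B_g\quad\text{and}\quad t\partial_tv\in V^{>1}B_g.$$
Multiplication by $t$ is injective on $B_g$ and maps $V^{>0}B_g$ onto $V^{>1}B_g$. Hence $\partial_tv\in V^{>0}B_g$. The coefficient of $\partial_t^{p+1}\delta$ in $\partial_tv$ is $v_p$, so $v_p\in\widetilde V^{>p+1}R$. Since $u\equiv p!\,v_p$ modulo $g$, the class of $u$ lies in $V^{>p+1}T_x$, as required.
\end{proof}

For the second assertion, we need the Hodge ideals of ${\mathbf Q}$-divisors. Let $Y$ be a reduced divisor on a smooth variety, with local equation $G$, and let $\alpha=a/\ell\in(0,1)$. The module $\cO[1/G]G^{-\alpha}$ has a Hodge filtration
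$$F_i=I_i(\alpha Y)\cdot G^{-i-\alpha}\quad\text{for}\quad i\geq 0,$$
with $F_{-1}=0$, where the ideals $I_i(\alpha Y)$ are trivial away from the singular locus of $Y$. We will use two facts:
\begin{enumerate}
\item[(H1)] If $\cO(Y)\simeq A^{\ell}$ for a line bundle $A$, then these modules glue to a filtered direct summand of the $\mathcal{D}$-module underlying a mixed Hodge module, and $F_i\simeq I_i(\alpha Y)\otimes\cO(iY)\otimes A^a$ (see \cite{MP2}).
\item[(H2)] The ideals $I_i(\alpha Y)$ and $\widetilde V^{i+\alpha}\cO$ agree modulo $G$ (see \cite{MP3}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm_defect}ii)]
Let $\cV=\bigoplus_i\cO_{\PP}(d_i)$ and let $\pi\colon W={\rm Proj}(\Sym\cV)\to\PP$ be the associated projective bundle. It is a smooth toric variety of dimension $m=N+r-1$. We put $L=\cO_W(1)$ and $H=\pi^*\cO_{\PP}(1)$. Note that $L$ is very ample and that the class $L-sH$ is ample for every rational $s<d_1$. The section $(f_1,\ldots,f_r)$ of $\cV=\pi_*L$ defines a divisor $Y\in|L|$.

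Near a singular point $x$ of $X$, choose a frame $\epsilon_0,\ldots,\epsilon_{r-1}$ of $\cV$ in which this section is $g\epsilon_0+\sum_{i\geq 1}w_i\epsilon_i$. In the chart of $W$ with fiber coordinates $y_i=\epsilon_i/\epsilon_0$, the divisor $Y$ has the equation
$$G=g(z)+w_1y_1+\ldots+w_{r-1}y_{r-1}.$$
By the Jacobian criterion, the origins of these charts are the only singular points of $Y$. In particular, $Y$ is reduced. The Tjurina algebra of $G$ is $T_x$ and, by (V4), the step $V^{\beta+r-1}$ for $G$ is the step $V^{\beta}$ for $g$.

Put $j=p+r-1$ and $M=H^{-k}$. Choose a rational number $\alpha=a/\ell$ with $0<\alpha<1-\frac{k}{d_1}$, so close to $1-\frac{k}{d_1}$ that
$$V^{p+\alpha}T_x=V^{p+1-k/d_1}T_x\quad\text{for all}\quad x.$$
Since $(1-\alpha)d_1>k$, the class $M+(1-\alpha)L$ is ample. Consider on $W$ the complex
$$\cP\colon\quad\Omega_W^{m-j}\otimes L\to\Omega_W^{m-j+1}\otimes L^2\vert_Y\to\ldots\to\Omega_W^m\otimes L^{j+1}\vert_Y,$$
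placed in degrees $-j,\ldots,0$, whose differential takes $\eta/G^{i+1}$ to $-(i+\alpha)\,dG\wedge\eta/G^{i+2}$. We have $\cH^0(\cP)\simeq\bigoplus_xT_x$. We claim that the map
\begin{equation}\label{eq_claim}
\HH^0(W,\cP\otimes M)\to\bigoplus_xT_x/V^{p+\alpha}T_x
\end{equation}
is surjective.

In order to use (H1), we pass to a cover on which $L$ has an $\ell$-th root. Embed $W$ by $|L|$, choose general homogeneous coordinates, and pull back the map that raises all coordinates to the $\ell$-th power. We obtain a finite morphism $\rho\colon\widehat W\to W$, with $\widehat W$ smooth and $\rho^*L\simeq A^{\ell}$. Since the coordinates are general, $\rho$ is \'etale over the singular points of $Y$, and $\widehat Y=\rho^*Y$ is smooth away from their preimages. Let $\widehat\cP$ be the complex attached to $(\widehat W,\widehat Y)$ in the same way as $\cP$.

Let $\cG$ be the graded piece $\gr^F_{j-m}{\rm DR}$ of the module given by (H1) for $\widehat Y$. The inclusions $I_i(\alpha\widehat Y)\subseteq\cO_{\widehat W}$ induce a morphism
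$$\cG\otimes A^{\ell-a}\otimes\rho^*M\to\widehat\cP\otimes\rho^*M,$$
which is an isomorphism outside a finite set. The line bundle $A^{\ell-a}\otimes\rho^*M$ is ample, since its class is the pull-back of $M+(1-\alpha)L$. At a singular point of $\widehat Y$ lying over $x$, the image of $I_j(\alpha\widehat Y)$ in the Tjurina algebra is $V^{p+\alpha}T_x$, by (H2) and (V4). Saito's theorem and Lemma~\ref{lem_cone} now show that $\HH^0(\widehat W,\widehat\cP\otimes\rho^*M)$ surjects onto the sum of the spaces $T_x/V^{p+\alpha}T_x$, taken over all singular points of $\widehat Y$.

The trace maps $\rho_*\Omega^i_{\widehat W}\to\Omega^i_W$ are $\cO_W$-linear and commute with the exterior product with $dG$. They thus give a morphism of complexes $\rho_*\widehat\cP\to\cP$. On $\cH^0$, this morphism adds up the components at the points lying over a given singular point of $Y$. We conclude that (\ref{eq_claim}) is surjective.

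Finally, we return to $X$. For $i\geq 1$, the line bundle $L^i\otimes M$ is ample. By Bott's vanishing theorem for smooth projective toric varieties (see \cite[\S 9.3]{CLS}), the sheaves $\Omega_W^b\otimes L^i\otimes M$ have no higher cohomology. The same then holds for all terms of $\cP\otimes M$, and $\HH^0(W,\cP\otimes M)$ is a quotient of
$$H^0(W,\omega_W\otimes L^{j+1}\otimes M)=H^0\big(\PP,\omega_{\PP}\otimes\det\cV\otimes\Sym^p\cV\otimes\cO(-k)\big).$$
Here we used that $\omega_W\simeq L^{-r}\otimes\pi^*(\omega_{\PP}\otimes\det\cV)$. A section in this space restricts to a section of the degree $0$ term of $\cC_p(-k)$. Its images in $T_x$ via $\cP$ and via $\cC_p$ coincide, since both are given by the coefficient of $\epsilon_0^p$. Therefore $\HH^0\big(X,\cC_p(-k)\big)$ surjects onto $\bigoplus_xT_x/V^{p+1-k/d_1}T_x$, which gives the bound for $c_p(-k)$.
\end{proof}

\section{The spectral bound and two extremal cases}

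We can now combine the two ingredients. The following local computation relates them to the spectrum.

\begin{lem}\label{lem_local}
Let $T$ be the Tjurina algebra of an isolated singularity $g\in\CC\{z_0,\ldots,z_n\}$. If $\gamma\leq\beta\leq\gamma+1$ and $g$ has $s$ spectral numbers in $(\gamma,\beta]$, then
$$\dim V^{>\beta}T+\dim V^{n+1-\gamma}T\leq\dim T-s.$$
\end{lem}

\begin{proof}
Let $K$ be the kernel of multiplication by $g$ on the Milnor algebra $Q$. It is the orthogonal complement of $gQ$ for the residue pairing, and $\dim K=\dim T$. By (V3), the orthogonal complement of $V^{n+1-\gamma}Q+gQ$ is $K\cap V^{>\gamma}Q$. Hence
$$\dim V^{n+1-\gamma}T=\dim T-\dim(K\cap V^{>\gamma}Q).$$
By (V2), the subspace $gV^{>\gamma}Q$ is contained in $V^{>\beta}Q$. It maps to zero in $T$, so
$$\dim V^{>\beta}T\leq\dim V^{>\beta}Q-\dim(gV^{>\gamma}Q).$$
Note that $\dim(K\cap V^{>\gamma}Q)+\dim(gV^{>\gamma}Q)=\dim V^{>\gamma}Q$, and that $s=\dim V^{>\gamma}Q-\dim V^{>\beta}Q$ by (V1). The lemma follows by adding the two displayed relations.
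\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\beta=q+1$ and $\gamma=q+\frac{k}{d_1}$, so that $n+1-\gamma=(n-q)+1-\frac{k}{d_1}$. By Theorem~\ref{thm_defect} and Lemma~\ref{lem_local}, we have
$$c_q(k)+c_{n-q}(-k)\leq\sum_x\big(\dim V^{>\beta}T_x+\dim V^{n+1-\gamma}T_x\big)\leq\tau(X)-\sigma_X\big((\gamma,\beta]\big).$$
Substituting this in the inequality of Theorem~\ref{thm_duality} gives $\sigma_X\big((\gamma,\beta]\big)\leq b_q(k)$.
\end{proof}

The lower bounds in Corollary~\ref{cor_exact} come from the Hesse configuration and its dual. We claim no novelty for these examples (an intersection of two cubics with $108$ nodes appears in \cite{Mey}), but we include the short verifications.

\begin{proof}[Proof of Corollary~\ref{cor_exact}]
We first consider two cubics in $\PP^5$. In this case $\omega_{X'}$ is trivial, and $h^0\big(\cO_{X'}(j)\big)$ is $6$, $21$, and $114$ for $j=1$, $2$, and $4$. By (\ref{eq_threefold}), we have
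$$\nu_3(3,3)\leq 2\cdot 114-6\cdot 21+6=108.$$
For the opposite inequality, let $X$ be defined by
$$x_1^3+x_2^3+x_3^3=y_1^3+y_2^3+y_3^3\quad\text{and}\quad x_1x_2x_3=y_1y_2y_3.$$
In other words, $h(x)=h(y)$ for every cubic $h$ in the Hesse pencil. This pencil has four singular members. Each of them is a triangle, and none of the $12$ vertices is a base point.

A point $(x,y)$ of $X$ is singular if and only if $dh(x)=dh(y)=0$ for some nonzero $h$ in the pencil. Suppose this holds and, say, $x\neq 0$. Then $h$ defines a triangle with vertex $[x]$. If $h'$ is another member of the pencil, then $h'(y)=h'(x)\neq 0$, so $y\neq 0$ and $[y]$ is a vertex of the same triangle. Conversely, each ordered pair of vertices of a triangle spans a line in $\PP^5$, on which the equation $h'(x)=h'(y)$ cuts out three singular points of $X$. There are thus $4\cdot 9\cdot 3=108$ singular points.

At such a point, choose linear coordinates so that $h(x)=u_1u_2u_3$, $h(y)=v_1v_2v_3$, and the point satisfies $u_1=u_2=v_1=v_2=0$. We work in the chart $u_3=1$. By Euler's formula, the derivative of $h'(y)$ with respect to $v_3$ is nonzero at the point. Hence $u_1,u_2,v_1,v_2$ are local coordinates on the hypersurface $h'(x)=h'(y)$. On this hypersurface, $X$ is given by $u_1u_2=v_3v_1v_2$, with $v_3$ invertible, so the point is a node.

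We next consider three quadrics in $\PP^8$. Here $\omega_{X'}=\cO_{X'}(-3)$, and the formula for $[\Omega^1_{X'}]$ in Remark~\ref{rmk_formula} gives
$$[\Omega_{X'}^2]=[\cO]-9[\cO(-1)]+39[\cO(-2)]-27[\cO(-3)]+6[\cO(-4)].$$
Since $h^0\big(\cO_{X'}(j)\big)$ is $1$, $9$, and $42$ for $j=0$, $1$, and $2$, we get
$$\nu_5(2,2,2)\leq b_2(1)=39-27\cdot 9+6\cdot 42=48.$$

Let $\ell_1,\ldots,\ell_9$ be the linear factors of $(y_1^3-y_2^3)(y_2^3-y_3^3)(y_3^3-y_1^3)$. The corresponding lines in $\PP^2$ meet in $12$ triple points and nowhere else. Let $X\subset\PP^8$ be the base locus of the net of quadrics
$$q_y(x)=\sum_{i=1}^9\ell_i(y)x_i^2.$$
A point $x\in X$ is singular if and only if the lines $\ell_i=0$ with $x_i\neq 0$ have a common point $y$. The relation $\sum_ix_i^2\ell_i=0$ involves at least three of the $\ell_i$, so $y$ is a triple point. The three lines through $y$ satisfy a unique linear relation up to scale, and its coefficients are nonzero. Taking square roots of these coefficients gives four singular points for each $y$, hence $48$ in all.

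At each of them, two quadrics that span the net together with $q_y$ meet transversely. The six coordinates $x_i$ with $\ell_i(y)\neq 0$ are local coordinates on their intersection, and $q_y$ is a nondegenerate quadratic form in these coordinates. All $48$ points are therefore nodes.
\end{proof}

\begin{rmk}
The proofs of Corollary~\ref{cor_nodes}i) and Corollary~\ref{cor_exact} can be carried out without Theorem~\ref{thm_defect}ii). Suppose that $n=2q+1$ and $X$ is nodal, so that $c_q(1)=0$ by Theorem~\ref{thm_defect}i). Since $\cN(-2)$ is globally generated, it has a section whose image generates $\cT^1(-2)$ at every node. Multiplication by this section is a morphism $\cC_q(1)\to\cC_{q+1}(-1)$ that is an isomorphism on $\cH^0$. Hence $c_{q+1}(-1)=0$ as well, and Theorem~\ref{thm_duality} gives $\tau(X)\leq b_q(1)$.
\end{rmk}

\end{document}
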